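# A short proof of the structure theorem for planar vector fields with a WAI first integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferragut, Galindo and Monserrat studied planar polynomial vector fields with a first integral that is a product of polynomials with one place at infinity. They proved that a minimal first integral can be read off from the dicritical configuration. Their proof rests on the Abhyankar–Moh theory and on a structure lemma of Campillo, Piltant and Reguera. We give a short proof of the full theorem that assumes neither. Its main step is one Cauchy integral over a lemniscate.

## 1. Introduction

### 1.1. Setting

Let $V=p\,\partial_x+q\,\partial_y$ be a nonzero complex polynomial vector field. Let $\mathcal F$ be the foliation with isolated singularities that it induces on $\mathbb P^2$, and let $L$ be the line at infinity. A *first integral* is a nonconstant polynomial $H$ with $VH=0$. It is *minimal* if no first integral has smaller degree.

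A polynomial $f$ has *one place at infinity* if its projective curve meets $L$ in a single point and is reduced and unibranch there. A product of such polynomials is called *well-behaved at infinity* (WAI).

We write $P\le Q$ if $Q$ is equal or infinitely near to $P$. The exceptional curve of $P$ and its strict transforms are denoted by $E_P$. Other strict transforms carry a tilde. We write $Q\to P$ if $Q$ is proximate to $P$, that is, lies on $E_P$. A point is *free* if it is proximate to at most one point, and a *satellite* otherwise. On a surface obtained by blowing up points over $L$, the *boundary* is the complement of $\mathbb C^2$. It is a connected curve with normal crossings.

A point $Q$ is *dicritical* if $E_Q$ is not invariant. The *dicritical configuration* is
$$\mathcal D=\{P:\ P\le Q\text{ for some dicritical }Q\}.$$
In [FGM1] these points are also required to be non-simple singularities. This is automatic: blowing up a regular point or a simple singularity gives an invariant curve carrying only regular points and simple singularities [B, Ch. 1].

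Let $\pi:X\to\mathbb P^2$ be the blow-up of $\mathcal D$. Identify $\mathbf m=(m_0;(m_P)_{P\in\mathcal D})$ with $m_0L^*-\sum m_PE_P^*\in\operatorname{Pic}X$, where stars denote total transforms. Then:

- The intersection form is $\langle\mathbf m,\mathbf m'\rangle=m_0m_0'-\sum m_Pm'_P$.
- The strict transform of a plane curve $C$ has class $(\deg C;(\operatorname{mult}_P\tilde C))$.
- The class $\mathbf e_P$ of $E_P$ has entry $-1$ at $P$, entry $1$ at each $Q\to P$, and $0$ elsewhere.

The linear system $\mathcal L(\mathbf m)$ consists of the curves $C$ of degree $m_0$ that pass virtually through $(\mathcal D,(m_P))$. This means that $\pi^*C-\sum m_PE_P^*$ is effective.

### 1.2. The theorem

The following is the main theorem of [FGM1].

**Theorem.** *Suppose that $V$ has a WAI first integral. Let $R_1,\dots,R_r$ be the maximal points of $\mathcal D$, and let $\mathcal N$ be the set of its other points.*

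**(a)** *$L$ is invariant and contains $\mathcal D\cap\mathbb P^2$.*

**(b)** *The dicritical points are exactly $R_1,\dots,R_r$.*

**(c)** *The set of free points of $\mathcal D$ has exactly $r$ maximal elements $M_1,\dots,M_r$.*

*For $P\in\mathcal D$ define $h^i_P=0$ if $P\not\le M_i$, $h^i_{M_i}=1$, and $h^i_P=\sum_{Q\in\mathcal D,\,Q\to P}h^i_Q$ if $P<M_i$. Put $d_i=\sum_{P\in\mathcal D\cap\tilde L}h^i_P$ and $\mathbf c_i=(d_i;(h^i_P))$.*

**(d)** *There is an invariant curve $C_i\in\mathcal L(\mathbf c_i)$, different from $L$, with $\operatorname{mult}_P\tilde C_i=h^i_P$ for all $P\in\mathcal D$.*

**(e)** *The set $S=\{\mathbf c_1,\dots,\mathbf c_r\}\cup\{\mathbf e_P\}_{P\in\mathcal N}$ is linearly independent.*

**(f)** *Let $\mathbf r=(n;(r_P))$ list the degree and the multiplicities of a general level curve of a minimal first integral. Then $\mathbf r$ is the unique generator of $S^\perp$ whose entries are nonnegative integers with greatest common divisor $1$. Moreover*
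$$n=\sum_{P\in\mathcal D\cap\tilde L}r_P,\qquad n^2=\sum_{P\in\mathcal D}r_P^2,\qquad \mathbf r=\sum_{i=1}^r n_i\mathbf c_i+\sum_{P\in\mathcal N}b_P\mathbf e_P,$$
*with integers $n_i>0$ and $b_P\ge0$.*

**(g)** *If $r\ge2$, then $C_i$ is the only curve in $\mathcal L(\mathbf c_i)$. If $r=1$, then $\mathbf c_1=\mathbf r$.*

**(h)** *If $f_i$ is an affine equation of $C_i$, then $\prod f_i^{n_i}$ is a minimal first integral, and it is WAI.*

### 1.3. Previous proofs and what is new

The proof in [FGM1] imports three results:

- the shape of the base locus, from [CPR2, Lemma 1] and its proof;
- the case $r=1$ of (g), from [CPR1, Theorem 1];
- the fact that $\mathcal L(\mathbf r)$ is a pencil, from [GM, Lemma 1].

It then proves (e) by an index argument and by determining all the systems $\mathcal L(\nu\mathbf r)$. The later account [FGM2, §3] makes the local model (3) below explicit, but again takes it from [CPR2]. I know of no other proof of the theorem.

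Behind the description of the base locus lies the theorem of Abhyankar and Moh on the pencil of a curve with one place at infinity [AM, M]. The relevant theory has been developed through Puiseux series, semigroups and Tschirnhausen transformations [AM, GP], key polynomials [GBP], toric resolution towers [AO], and the geometry of the resolution [S]. See [AsM] for a recent survey.

What is new here is the proof. It is simpler in three places.

1. The Abhyankar–Moh inequality is obtained from one contour integral and a computation at the last blown-up point (Lemmas 1 and 2). There are no Puiseux series, semigroups or inductions on characteristic pairs.
2. The passage from one curve to a product uses only pole orders at infinity and Euclid's algorithm (§3).
3. Part (e) becomes the maximum principle on a finite graph, and minimality is deduced from it (§4). We need neither the systems $\mathcal L(\nu\mathbf r)$ nor the irreducibility of the general level curve.

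The idea of testing the curve against an approximate root is due to Abhyankar and Moh. Formula (1) adapts Pommerenke's formula for Faber polynomials [P] to a possibly disconnected lemniscate. I have not seen these two ideas combined before.

Apart from elementary complex analysis, we use only textbook facts [H, Ch. V]: embedded resolution of curves, elimination of indeterminacy, and the description of $\operatorname{Pic}$ above. That description shows in particular that the exceptional curves span a negative definite lattice.

## 2. One curve

**Lemma 1.** *Let $f\in\mathbb C[y]$ be monic of degree $d$, and let $\mu>0$. Suppose that the $d$ roots of $f$ can be split into groups of $e$, each group lying in a connected subset of $\{|f|\le\mu\}$. Let $g$ be the polynomial part of the expansion $f^{1/e}=y^{d/e}+\cdots$ at infinity. Then $|g(z)|\le2d\,\mu^{1/e}$ at every root $z$ of $f$.*

*Proof.* A loop in $\Omega=\{|f|>\mu\}$ winds equally often around all roots of a group. So the winding number of $f$ along the loop is divisible by $e$. Hence $f$ has a holomorphic $e$-th root $\varphi$ on $\Omega$, with $\varphi=g+O(1/y)$ at infinity.

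Take $\rho>\mu^{1/e}$ such that $\Gamma=\{|f|=\rho^e\}$ contains no critical point of $f$. Orient $\Gamma$ as the boundary of $\{|f|\le\rho^e\}$. By Cauchy's theorem we may replace $\Gamma$ by a large circle in the two integrals below, which gives
$$\int_\Gamma\varphi\,\frac{dy}{y-z}=2\pi i\,g(z),\qquad \int_\Gamma\frac{\rho^2}{\varphi}\,\frac{dy}{y-z}=0 .$$
On $\Gamma$ we have $\rho^2/\varphi=\bar\varphi$. Subtracting the complex conjugate of the second identity from the first, we get
$$g(z)=\frac1\pi\int_\Gamma\varphi\;d\arg(y-z).\tag{1}$$
Each real line through $z$ meets $\Gamma$ in at most $2d$ points, because $|f|^2-\rho^{2e}$ restricts to a real polynomial of degree $2d$ on it. Thus $\arg(y-z)$ takes each value modulo $\pi$ at most $2d$ times on $\Gamma$, and its total variation is at most $2d\pi$. So $|g(z)|\le2d\rho$. Now let $\rho\to\mu^{1/e}$. ∎

For the rest of this section, $f\in\mathbb C[x,y]$ has degree $d$ and one place at infinity, and $C$ is its projective curve. Every component of $C$ meets $L$, so $f$ is irreducible. A nonzero rational function on the normalization of $C$ has as many poles as zeros. This gives:

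> **(∗)** If $f$ does not divide the polynomial $g$, then the pole order of $g$ at the place at infinity of $C$ equals the number of affine intersections of $f=0$ and $g=0$, counted with multiplicity. In particular it is nonnegative. A polynomial with no pole at that place is constant on $C$.

Blow up the point at infinity of $C$ repeatedly. Stop as soon as $\tilde C$ is smooth at infinity, meets only one boundary component $E$, and meets it transversally. Call the resulting surface $Y_0$.

**Lemma 2** (the Abhyankar–Moh inequality). *The function $f$ has a pole along $E$.*

*Proof.* If no blow-up was needed, then $E=L$ and the claim is clear. Otherwise $E=E_P$, where $P$ is the last centre. The curve $\tilde C$ is smooth at $P$, because its multiplicity there is $\tilde C\cdot E=1$. It is transversal to each boundary component through $P$, because the blow-up separates it from them. There are two such components, since otherwise we would have stopped earlier.

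After a linear change of coordinates and a scaling of $f$, we have $C\cap L=(1:0:0)$, and $f$ is monic of degree $d$ in $y$. Then $1/x$ is a local equation of $L$ at that point.

Choose local coordinates $u,v$ at $P$ in which the boundary is $uv=0$ and $\tilde C$ is $u=v$. Then $1/x=\text{unit}\cdot u^av^b$ with $a,b\ge1$. Multiplying both coordinates by the same $(a+b)$-th root of this unit, we obtain
$$1/x=u^av^b,\qquad f=\text{unit}\cdot u^\alpha v^\beta(u-v),\qquad \operatorname{ord}_Ef=\alpha+\beta+1,$$
with $\alpha,\beta\in\mathbb Z$. Since $C$ has no other place at infinity, for large $|x_0|$ the roots of $f(x_0,\cdot)$ are the points $(u,v)=(w,w)$ with $w^{a+b}=1/x_0$. They are simple, so $a+b=d$.

Suppose that $\alpha+\beta+1\ge0$. Through the root $(w,w)$ passes the circle
$$K_w=\{(\lambda^bw,\lambda^{-a}w):|\lambda|=1\}.$$
It avoids the boundary and lies in the affine line $x=x_0$. On it $|f|=O(|w|^{\alpha+\beta+1})$, so $|f|\le\mu$ for a constant $\mu$ independent of $x_0$.

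When $\lambda^d=1$ we have $\lambda^{-a}=\lambda^b$. Hence $K_w$ contains the roots $(\zeta w,\zeta w)$ for all $\zeta$ with $\zeta^e=1$, where
$$e=d/\gcd(b,d).$$
Note that $e\ge2$, because $0<b<d$. So $f(x_0,\cdot)$ satisfies the hypothesis of Lemma 1, with the same $e$ and $\mu$ for all large $|x_0|$.

Let $g$ be the polynomial part, with respect to $y$, of $f^{1/e}$. By the binomial series, $g$ lies in $\mathbb C[x,y]$ and is monic of degree $d/e$ in $y$. By Lemma 1, $g$ is bounded on $C$ near infinity. By (∗), $f$ divides $g-c$ for some constant $c$. This is impossible, since $0<d/e<d$. ∎

**Proposition 3** (Abhyankar, Moh). *There is a free point $N$ on the branch of $C$ at infinity such that, on the surface $Y$ obtained by blowing up all points $\le N$:*

1. *$\tilde C$ meets the boundary in a single point $T$. The only boundary component through $T$ is $E_N$, and $\tilde C$ is smooth and transversal to it at $T$.*
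2. *$\operatorname{div}f=\tilde C-Z$, where $Z$ is effective and its components are all the boundary components except $E_N$.*

*Consequently $f:Y\to\mathbb P^1$ is a morphism of degree one on $E_N$, and $f-c$ has one place at infinity for every $c\in\mathbb C$.*

*Proof.* On $Y_0$ write $\operatorname{div}f=\tilde C+A-Z_0$, where $A$ and $Z_0$ are effective boundary divisors with no common component. The divisor $Z_0$ contains $\tilde L$ and, by Lemma 2, also $E$. So $A$ is exceptional and disjoint from $\tilde C$. From $A\cdot\operatorname{div}f=0$ we get $A^2=A\cdot Z_0\ge0$, and hence $A=0$.

A boundary component $\Gamma$ not contained in $Z_0$ would satisfy $\Gamma\cdot Z_0=\Gamma\cdot\tilde C=0$, and so would be disjoint from $Z_0$. The boundary is connected, so there is no such component.

Let $k\ge1$ be the pole order of $f$ along $E$. Blow up the point at infinity of $\tilde C$ another $k$ times, and let $N$ be the last centre. Each of these centres lies on only one boundary component, so it is free. The orders of $f$ along the new curves are $1-k,2-k,\dots,0$. This proves 1 and 2.

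The zeros and poles of $f$ on $Y$ are disjoint, so $f$ is a morphism. Its degree on $E_N$ is $\tilde C\cdot E_N=1$. The fibre over $c\in\mathbb C$ misses $Z$ and has intersection number one with $E_N$. It therefore meets the boundary in a single smooth branch. ∎

## 3. The dicritical configuration: proof of (a)–(d)

A *base point* of a polynomial $G$ is a point, possibly infinitely near, at which neither $G$ nor $1/G$ is holomorphic. The next lemma is standard (compare [FGM1, §6]).

**Lemma 4.** *Let $G$ be any first integral. An irreducible curve on a blow-up of $\mathbb P^2$ is invariant if and only if $G$ is constant on it, the value $\infty$ being allowed. Moreover, $\mathcal D$ is the set of base points of $G$.*

*Proof.* The function $G$ is constant on leaves. Conversely, suppose that $G$ is constant on a curve. Near a general point of the curve, $G-c$ or $1/G$ is a power of a local equation $w$ of the curve. Then $w$ is constant on leaves, so the curve is invariant.

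If $P$ is not a base point, then $G$ is constant on $E_Q$ for all $Q\ge P$, so $P\notin\mathcal D$. If $P$ is a base point, choose a maximal base point $Q\ge P$. This is possible because base points are finite in number. Then $G$ is a morphism near $E_Q$. If it were constant on $E_Q$, then $G$ or $1/G$ would be bounded near $Q$, and hence holomorphic at $Q$. So $Q$ is dicritical and $P\in\mathcal D$. ∎

A nonconstant polynomial equals $\infty$ on $L$ and has no affine base points. This proves **(a)**.

### Step 1. Choice of the first integral

Let $H=\prod_{i=1}^sf_i^{n_i}$ have least degree among the WAI first integrals. Here the $f_i$ are pairwise non-proportional, and each has one place at infinity. Then $\gcd(n_1,\dots,n_s)=1$, since otherwise a root of $H$ would be a WAI first integral of smaller degree.

Let $C_i$ be the curve of $f_i$. It is invariant by Lemma 4. Let $N_i,T_i,Y_i$ be given by Proposition 3. For $i\ne j$, let $I_{ij}=I_{ji}\ge0$ be the affine intersection number of $C_i$ and $C_j$. Join $i$ and $j$ by an edge when $I_{ij}>0$.

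*This graph is connected.* If $I_{ij}=0$, then (∗) gives $f_i\mid f_j-c$ and $f_j\mid f_i-c'$ for some constants $c,c'$. So $\operatorname{span}(1,f_i)=\operatorname{span}(1,f_j)$. If the graph were disconnected, all $s$ spans would therefore coincide. Then $H$ would be a polynomial of degree at least $2$ in $f_1$, and $f_1$ would be a WAI first integral of smaller degree.

In particular, $\ell_i:=\sum_{j\ne i}n_jI_{ij}$ is positive when $s\ge2$.

### Step 2. Every dicritical point is some $N_j$ or is $\ge$ some $T_j$

Let $Q$ be any other point over $L$, and fix $j$. If $Q<N_j$, then $1/f_j$ vanishes on $E_Q$. Otherwise $Q$ is equal or infinitely near to a boundary point of $Y_j$ different from $T_j$, and $1/f_j$ is holomorphic at that point. In both cases $1/f_j$ is a finite constant on $E_Q$. Hence so is $1/H$, and $Q$ is not dicritical.

If $s=1$, then $H=f_1$ is a morphism on $Y_1$ and is nonconstant on $E_{N_1}$. So $N_1$ is the only dicritical point, and $X=Y_1$. In this case put $R_1=M_1=N_1$ and go to Step 4.

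### Step 3. The points $\ge T_i$ when $s\ge2$

By Proposition 3, the function $u=f_i$ and a local equation $t$ of $E_{N_i}$ are coordinates at $T_i$.

For $j\ne i$, the curve $\tilde C_j$ does not pass through $T_i$. Otherwise $f_i$ would vanish at the place at infinity of $C_j$, contradicting (∗). It follows that *the points $T_1,\dots,T_s$ are pairwise incomparable*.

It also follows that, near $T_i$, the function $f_j$ is a unit times a power of $t$. Restricting to $u=0$ and using (∗) identifies the exponent:
$$f_i=u,\qquad f_j=\text{unit}\cdot t^{-I_{ij}}\quad(j\ne i).\tag{2}$$
Therefore
$$H=\text{unit}\cdot u^{n_i}/t^{\ell_i}.\tag{3}$$

Say that a point has *type* $(a,b)$, with $a,b>0$, if $H=\text{unit}\cdot u^a/t^b$ in local coordinates $(u,t)$ there. Blowing up such a point performs one step of Euclid's algorithm:

- If $a<b$, then $H=\infty$ on the new curve. The only base point on it has coordinates $(u/t,t)$ and type $(a,b-a)$.
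- If $a>b$, then $H=0$ on the new curve. The only base point on it has coordinates $(u,t/u)$ and type $(a-b,b)$.
- If $a=b$, then $H$ is nonconstant on the new curve and has no base point on it.

So the base points $\ge T_i$ form a chain. Its last point, which we call $R_i$, is its only dicritical point. This point has type $(\gamma_i,\gamma_i)$ with $\gamma_i=\gcd(n_i,\ell_i)$. Hence
$$\text{a general level curve of }H\text{ has multiplicity }\gcd(n_i,\ell_i)\text{ at }R_i.\tag{4}$$

Let $M_i$ be the first point of the chain with $a\ge b$. Up to and including $M_i$, the axis $u=0$ is $\tilde C_i$ and the boundary is $t=0$. So these points are free and lie on $\tilde C_i$. After $M_i$ the chain leaves $\tilde C_i$, and both axes are exceptional curves. So the later points are satellites.

### Step 4. Conclusion

In all cases the dicritical points are $R_1,\dots,R_s$. They are pairwise incomparable, and so are $M_1,\dots,M_s$, because $T_i\le M_i\le R_i$ when $s\ge2$. Thus the $R_i$ are the maximal points of $\mathcal D$. This gives $s=r$ and **(b)**. Each $M_i$ is free, and every free point $\le R_i$ is $\le M_i$. This gives **(c)**.

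The points of $\mathcal D$ on $\tilde C_i$ are exactly those $\le M_i$. On $X$, the curve $\tilde C_i$ meets $E_{M_i}$ once, transversally, and meets no other boundary component. Write $m_P=\operatorname{mult}_P\tilde C_i$ for $P\in\mathcal D$. Then $m_P=0$ for $P\not\le M_i$, $m_{M_i}=1$, and
$$m_P-\sum_{Q\in\mathcal D,\,Q\to P}m_Q=\tilde C_i\cdot E_P=0\quad(P<M_i),\qquad \deg C_i-\sum_{P\in\mathcal D\cap\tilde L}m_P=\tilde C_i\cdot\tilde L=0 .$$
These are the equations that define $\mathbf c_i$. So $\tilde C_i$ has class $\mathbf c_i$, which proves **(d)**.

## 4. Proof of (e)–(h)

**Proof of (e).** It suffices to consider a relation $\sum\alpha_i\mathbf c_i+\sum_{P\in\mathcal N}\beta_P\mathbf e_P=0$ with integer coefficients. Then $\sum\alpha_i\tilde C_i+\sum\beta_PE_P$ is the divisor of a rational function $G$. Restricting to $\mathbb C^2$ shows that $G=\prod f_i^{\alpha_i}$ up to a scalar. This function has order zero along $\tilde L$ and along every $E_{R_i}$.

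We claim that the ratios $\alpha_i/n_i$ are all equal. We may assume $r\ge2$. By (2), near $T_i$ we have
$$G^{n_i}H^{-\alpha_i}=\text{unit}\cdot t^{k_i},\qquad k_i=\sum_{j\ne i}I_{ij}\,n_in_j\Big(\frac{\alpha_i}{n_i}-\frac{\alpha_j}{n_j}\Big).$$
Along $E_{R_i}$, both $G$ and $H$ have order zero, while $t$ has positive order. So $k_i=0$. Hence, if the ratio is largest at a vertex $i$, it takes the same value at every neighbour of $i$. The graph is connected, so the claim follows.

Now $\sum\alpha_id_i=-\operatorname{ord}_LG=0$ forces all $\alpha_i$ to vanish. The $\mathbf e_P$ are independent, because their matrix is triangular with diagonal entries $-1$. So all $\beta_P$ vanish too. ∎

**Proof of (f), and minimality of $H$.** By Lemma 4, $H:X\to\mathbb P^1$ is a morphism. For now let $\mathbf r=(n;(r_P))$ denote the class of its fibres. A general fibre is the strict transform of a general level curve. So $n=\deg H$, and the $r_P$ are the multiplicities of that curve.

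The class $\mathbf r$ is orthogonal to every curve on which $H$ is constant. So it is orthogonal to $S$, to $\tilde L$, and to itself. The last two facts are the formulas for $n$ and $n^2$. The fibre over $0$ contains neither $\tilde L$ nor any $E_{R_i}$. It therefore equals $\sum n_i\tilde C_i+\sum_{P\in\mathcal N}b_PE_P$ with $b_P\ge0$, which is the third formula.

The set $S$ has $|\mathcal D|$ elements, so $S^\perp=\mathbb R\mathbf r$ by (e). If $r\ge2$, a common divisor of the $r_P$ divides every $n_i$ by (4), and hence equals $1$. If $r=1$, the fibre over $0$ is $\tilde C_1$ by Proposition 3. So $\mathbf r=\mathbf c_1$, and this vector has an entry $1$. In both cases the entries of $\mathbf r$ have greatest common divisor $1$.

Finally, let $G$ be any first integral, WAI or not. By Lemma 4, $G$ is also a morphism on $X$, and it is constant on the invariant curves $\tilde C_i$ and $E_P$, $P\in\mathcal N$. Its fibre class $(\deg G;\dots)$ is thus an integer vector in $S^\perp$, and so is a positive integer multiple of $\mathbf r$. Hence $H$ is minimal, and every minimal first integral gives the same vector $\mathbf r$. ∎

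**Proof of (g).** The case $r=1$ was just proved. Let $r\ge2$. The curve $\tilde C_i$ has intersection number zero with the fibre over $0$. It meets another component $\tilde C_j$ of that fibre, because the graph is connected. Hence $\tilde C_i^2<0$.

Every effective divisor of class $\mathbf c_i$ therefore contains $\tilde C_i$. So every curve in $\mathcal L(\mathbf c_i)$ contains $C_i$. It has the same degree as $C_i$, and so equals $C_i$. ∎

**Proof of (h).** By (e), the coefficients $n_i$ in (f) are unique, so they are the exponents of $H$. If $r\ge2$, the curves $C_i$ are unique by (g). The product in (h) is then a scalar multiple of $H$, which is WAI and minimal.

If $r=1$, the curve in (d) is not unique, so we check every choice. Let $g$ be an affine equation of a member of $\mathcal L(\mathbf c_1)$ other than $d_1L$. On $X=Y_1$ we have $\operatorname{div}(g/f_1)+\tilde C_1\ge0$. In the notation of Proposition 3, this says $\operatorname{div}g+Z\ge0$. So $g$ has no pole at $T_1$, and (∗) gives $f_1\mid g-c$ for some constant $c$.

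Since $0<\deg g\le d_1$, we get $g=af_1+c$ with a constant $a\ne0$. This is a minimal first integral, and it has one place at infinity by Proposition 3. ∎

This completes the proof of the Theorem.
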